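\documentclass[12pt]{article}
\title{Decidability and Undecidability in Rings of Algebraic Functions with Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator*{\ind}{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Rr}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
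\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\maketitle

\begin{abstract}
We study the integral closure of $\Ff_p[t]$ in $\Ff_p(t)^{alg}$, together with a variable Frobenius map $x \mapsto x^q$. Hilbert's tenth problem for these difference rings is decidable uniformly in $q$: an algorithm determines whether a system of difference equations has a solution for some $q$, for all $q$, or for infinitely many $q$. In contrast, their first-order theory is undecidable, and so is the theory of Frobenius on algebraically closed fields with two valuations.
\end{abstract}

\section{Introduction}
Let $R_p$ be the integral closure of $\Ff_p[t]$ in $K_p = \Ff_p(t)^{alg}$. Rumely's local-global principle \cite{Rumely, MB} yields an algorithm for solving polynomial equations in $R_p$, and the whole first-order theory of $R_p$ is decidable \cite{vdD, vdDM}. These algorithms handle one equation at a time. They do not apply to a family such as
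\[ x^{q+1} + t y^{q^2} = t^q xy + 1,\]
in which $q$ runs through the prime powers. We will determine how much decidability survives for such families.

A family of this kind is a difference equation, with the automorphism $\sigma$ interpreted as $\phi_q : x \mapsto x^q$. Fix a valuation ring $\Oo_p$ of $K_p$ lying over the $t$-adic valuation. For each prime power $q = p^e$ with $e \ge 1$, there are three structures to compare:
\begin{itemize}
\item The difference field $(K_p, \phi_q)$, which sees no places of $R_p$.
\item The valued difference field $\Mm_q = (K_p, \Oo_p, \phi_q)$, which sees one place.
\item The difference ring $\Rr_q = (R_p, t, \phi_q)$, which sees all of them.
\end{itemize}
Hrushovski \cite{Hr} proved that the common theory of the structures of the first kind is decidable. Dor and Hrushovski \cite{DH} did the same for the $\Mm_q$. As far as we know, the problem for the $\Rr_q$ has remained open, even for existential sentences. We prove the following.
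\begin{enumerate}
\item From an existential sentence about $\Rr_q$, one can compute a sentence about $\Mm_q$ that is equivalent to it for every $q$. See Theorem~\ref{translate}.
\item It is therefore decidable whether a system of difference equations and inequations is solvable in $\Rr_q$ for some $q$, for all $q$, for infinitely many $q$, or for almost all $q$. The characteristic may be fixed or allowed to vary. For fixed $p$, the set of $e$ such that the system is solvable in $\Rr_{p^e}$ is eventually periodic. See Corollaries~\ref{h10} and \ref{periodic}.
\item The set of first-order sentences true in all $\Rr_q$ is undecidable, as is the set of sentences true in almost all of them. This persists in a fixed characteristic. Two incomparable valuations are already enough for undecidability, so the theorem of Dor and Hrushovski does not extend to two valuations. See Theorem~\ref{undecidable} and Corollary~\ref{two}.
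\end{enumerate}

The obvious translation, which asks for a solution at each place, is incorrect. For example, take the system
\begin{equation}\label{example}
\sigma(x) = xy^2, \qquad x \equiv 1 \bmod t(t-1), \qquad y \equiv 1 \bmod t, \qquad y \equiv -1 \bmod (t-1).
\end{equation}
At each place, one of $(1,1)$ and $(1,-1)$ is a solution. But for odd $q$ there is no solution in $R_p$, because $y = \pm x^{(q-1)/2}$ and the congruences demand both signs. The difference variety $\sigma(x) = xy^2$, $x \ne 0$, is irreducible, while its specialization at $\phi_q$ has two components. In other examples the number of components grows with $q$. Most of our work goes into describing these components, and the Galois action on them, uniformly in $q$.

\subsection{Related and future work}
Hilbert's tenth problem for $\Ff_p[t]$ itself is undecidable \cite{Denef}. The work closest to ours is \cite{DH}, which Dor and Halevi \cite{DoHa} extended to separably closed valued fields. Both papers concern a single valuation. We use \cite{DH} and the local-global principle as black boxes.

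The dimensions of Frobenius specializations of difference varieties are studied in \cite{Hr}. Hils, Hrushovski, Ye, and Zou \cite{HHYZ} prove an equidimensionality theorem for them. The local-global principle requires irreducibility, and we prove the criterion that we need in Theorem~\ref{irreducible}. Two ideas in its proof come from elsewhere. Splitting a definable kernel into a constant part and a small part is the idea of Tao's algebraic regularity lemma \cite{Tao}. Counting $\Ff_{q^m}$-points by Weil descent to $\Ff_q$ is a standard device, used for curves with many automorphisms by Rojas-Le\'on \cite{RL}.

For undecidability, we compare the roots of a polynomial that are selected by two different places. Johnson used this technique to show that existentially closed fields with two valuations have the independence property (\cite{Johnson}, Theorem 6.1). Zou \cite{Zou} proved undecidability for certain pseudofinite difference fields by coding subsets of the fixed field, and our argument ends in a similar way.

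We do not know whether the $\forall\exists$-theory of the $\Rr_q$ is decidable. Our algorithm searches for a proof, and we have no useful bound on its running time.

\subsection{Conventions}
The letter $q$ denotes a prime power, and $p$ the prime dividing it. In a difference field, $\sigma$ is an automorphism. An element is \emph{transformally algebraic} over a difference subfield if it is a root of a non-zero difference polynomial over that subfield. See \cite{Cohn} for the basic properties of this notion.

Varieties are reduced, and irreducible varieties are non-empty. Over an algebraically closed field, we identify a variety with its set of points. A morphism of geometrically irreducible varieties is \emph{primary} if it is dominant and its generic fiber is geometrically irreducible. The symbols $\acl$, $\dcl$, and $\ind$ always refer to pure algebraically closed fields. Thus $\dcl(A)$ is the perfect field generated by $A$.

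A \emph{place of $R_p$} is a valuation ring $\Oo$ with $R_p \subseteq \Oo \subsetneq K_p$. A tuple from $K_p$ is \emph{constant} if its entries lie in $\Ff_p^{alg}$.

\subsection{Outline}
Section~\ref{sec-facts} collects the results that we quote, and introduces a way to measure the size of an $\ell$-adic complex. Section~\ref{sec-mixing} defines mixing systems of difference equations and shows that every tuple lies on one. Section~\ref{sec-irred} proves that mixing systems define irreducible varieties when $q$ is large. Section~\ref{sec-h10} gives the algorithm. Section~\ref{sec-undec}, which needs only Fact~\ref{rumely}, proves undecidability.

\section{Various facts about fields and sheaves}\label{sec-facts}

\begin{fact}[\cite{Rumely, MB, vdDM}]\label{rumely}
Let $X$ be an irreducible variety over $K_p$ and let $g : X \to \Aa^s$ be a morphism. If $g(X)$ meets $\Oo^s$ for every place $\Oo$ of $R_p$, then $g(X)$ meets $R_p^s$.
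\end{fact}
The usual form of the principle says that the $R_p$-points are Zariski dense in the closure of $g(X)$. Our form follows because $g(X)$ contains a dense open subset of its closure.

\begin{fact}[\cite{DH}]\label{dor}~
\begin{description}
\item[(a)] It is decidable whether a sentence holds in $\Mm_q$ for all $q$, and whether it holds for all but finitely many $q$.
\item[(b)] Fix $p$. An ultraproduct of structures $\Mm_{p^e}$, along which $e$ tends to infinity, is determined up to elementary equivalence by the action of $\sigma$ on $\Ff_p^{alg}$.
\end{description}
\end{fact}
Part (b) is the completeness of the limit theory over an algebraically closed substructure, applied to $\Ff_p^{alg}$.

For any one $q$, the map $\phi_q$ is a polynomial. Quantifier elimination for algebraically closed valued fields therefore gives the next fact.
\begin{fact}\label{acvf}
A definable set in $\Mm_q$ is infinite if and only if its projection to some coordinate contains a ball. A finite set defined over constants consists of constant tuples.
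\end{fact}
In particular, ``for infinitely many'' can be expressed by a formula that does not depend on $q$. Also, an infinite definable set contains a non-constant tuple, since no ball lies inside $\Ff_p^{alg}$.

\begin{fact}[see \cite{vdDS}]\label{definable}
For affine varieties and morphisms given by polynomials of bounded number and degree over an algebraically closed field, the following conditions on the coefficients are first-order: having a given dimension, being irreducible, being smooth, and being primary. The formulas are independent of the characteristic and computable from the bounds.
\end{fact}
For the last condition, note that a morphism is primary exactly when its fibers are irreducible over a dense set of points.

The following lemma is a version of an argument from the proof of the independence theorem in \cite{CH}.
\begin{lemma}\label{three}
Work over an algebraically closed field $k$. Let $L$ and $F$ be algebraically closed extensions of $k$ containing a finite tuple $b$, with $L \ind_b F$. Let $a \in L$ and $a' \in F$ be finite tuples with $b \ind aa'$. Then
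\[ \dcl(L,F) \cap \acl(a,a') \subseteq \dcl(\acl(a), \acl(a')).\]
\end{lemma}
\begin{proof}
Let $z$ belong to the left side. Put $L_0 = \acl(a,b)$ and $F_0 = \acl(a',b)$. The fields $L$ and $\acl(L_0,F)$ are linearly disjoint over $L_0$. So each automorphism of $\acl(L_0,F)$ over $L_0F$ extends to an automorphism fixing $L$, and hence fixes $z$. This shows that $z \in \dcl(L_0,F)$. Repeating the argument on the other side gives $z \in \dcl(L_0,F_0)$.

Thus $z$ is a rational function of finitely many elements, each algebraic over $k(a,b)$ or over $k(a',b)$. Fix this rational function and the polynomials witnessing algebraicity. The existence of such elements, together with the non-vanishing of the denominator and of the leading coefficients, is a condition on $b$ with parameters in $\acl(a,a')$. The type of $b$ over $\acl(a,a')$ is finitely satisfiable in $k$. Replacing $b$ by a tuple from $k$ that satisfies the condition proves the lemma.
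\end{proof}

\subsection{The mass of a complex}
In this subsection, varieties are over a finite field, which we enlarge whenever convenient. Let $\Lambda = \overline{\mathbb{Q}}_\ell$, where $\ell \ne p$. A \emph{complex} is a bounded constructible complex of $\Lambda$-sheaves whose cohomology sheaves $\Hh^j$ are mixed. So each $\Hh^j$ has a finite filtration whose quotients are pointwise pure of integer weight. All functors are derived.

\begin{fact}[\cite{Weil2}, Th\'eor\`eme 3.3.1]\label{deligne}
If $\mathcal{F}$ is a mixed sheaf of weights at most $\nu$, then $\Hh^j(f_!\mathcal{F})$ is mixed of weights at most $\nu + j$.
\end{fact}

\begin{definition}
Let $A$ be a complex on $S$. Let $S_\nu(A)$ be the set of points $s \in S(\Ff_p^{alg})$ such that the weight $\nu$ occurs in some stalk $\Hh^j(A)_s$. The \emph{mass} of $A$ is
\[ \mu(A) = \max_\nu \big(\nu + 2 \dim S_\nu(A)\big),\]
where $\dim \emptyset = -\infty$. Call $A$ \emph{small} if $\mu(A) \le -1$.
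\end{definition}
The sets $S_\nu(A)$ are constructible, and almost all are empty. Mass ignores the cohomological degree, and $\mu(A(j)) = \mu(A) - 2j$. In a distinguished triangle, the mass of each term is at most the larger of the other two masses. The mass of a complex on a point is its largest weight.

A \emph{kernel} from $S$ to $S'$ is a complex $N$ on $S \times S'$. It acts on complexes on $S$ by
\[ A * N = \pr_{2!}(\pr_1^* A \otimes N).\]
Kernels are composed by the analogous formula on a triple product, and this composition is associative. If $\delta_x$ is the skyscraper sheaf $\Lambda$ at $x$, then $\delta_x * N$ is the restriction of $N$ to $\{x\} \times S'$. We call it a \emph{row} of $N$.

\begin{lemma}\label{mass}~
\begin{description}
\item[(a)] If the fibers of $f$ have dimension at most $d$, then $\mu(f^*A) \le \mu(A) + 2d$.
\item[(b)] For every morphism $f$, we have $\mu(f_!A) \le \mu(A)$.
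\item[(c)] If every row of $N$ has mass at most $c$, then $\mu(A * N) \le \mu(A) + c$.
\end{description}
\end{lemma}
\begin{proof}
\begin{description}
\item[(a)] The weight $\nu$ occurs in $f^*A$ exactly on $f^{-1}(S_\nu(A))$.
\item[(b)] Filtering $A$, we may assume that it is a pointwise pure sheaf of weight $\nu$. Let $Z$ be the closure of its support. At a point over which the fiber of $Z$ has dimension $j$, the stalk of $f_!A$ lies in degrees at most $2j$, so it has weights at most $\nu + 2j$ by Fact~\ref{deligne}. Such points form a set of dimension at most $\dim Z - j$.
\item[(c)] Consider the set of $(x,y)$ such that $\nu$ occurs in $A$ at $x$ and $\nu'$ occurs in $N$ at $(x,y)$. It maps to $S_\nu(A)$ with fibers of dimension at most $(c - \nu')/2$. Hence $\mu(\pr_1^*A \otimes N) \le \mu(A) + c$. Now use (b). \qedhere
\end{description}
\end{proof}

\begin{lemma}\label{primary}
Let $g : Z \to S$ be primary, with $\dim Z = s$ and $\dim S = r$. Put $B = g_!\Lambda(s)[2s]$. For every sufficiently small dense open $O \subseteq S$, the following hold.
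\begin{description}
\item[(a)] The restriction of $B$ to $S \setminus O$ is small.
\item[(b)] On $O$, the sheaf $\Hh^j(B)$ is zero for $j > -2r$, is $\Lambda(r)$ for $j = -2r$, and is small for $j < -2r$.
\end{description}
\end{lemma}
\begin{proof}
The set $g^{-1}(S \setminus O)$ has dimension less than $s$, so (a) follows from Lemma~\ref{mass}(b). For (b), take $O$ such that $g$ is flat over $O$, with geometrically irreducible fibers of dimension $s - r$. Then $\Hh^j(B)$ vanishes on $O$ for $j > -2r$, and the trace map identifies $\Hh^{-2r}(B)$ with $\Lambda(r)$. By Fact~\ref{deligne}, $\Hh^j(B)$ has weights at most $j$, hence mass at most $j + 2r$.
\end{proof}

We also need bounds on Betti numbers. It matters that the bounds below are linear in $c(A)$.
\begin{fact}[\cite{QST}, \S\S 6 and 8]\label{complexity}
To each complex $A$ on a closed subvariety $S$ of an affine space, one can attach a natural number $c(A)$, its \emph{complexity}, with the following properties.
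\begin{description}
\item[(a)] The total dimension of the geometric cohomology $H^*_c(S,A)$ is at most $c(A)$.
\item[(b)] Complexity is unchanged by shifts and Tate twists, and is subadditive in distinguished triangles.
\item[(c)] We have $c(\Lambda) \le C$ and $c(A \otimes B) \le C\, c(A)c(B)$. Both $c(f^*A)$ and $c(f_!A)$ are at most $C\, c(A)$.
\end{description}
Here $C$ is computable from the ambient dimensions and from the number and degrees of the polynomials defining the varieties and $f$. It does not depend on $p$ or $\ell$.
\end{fact}

\section{Mixing Systems}\label{sec-mixing}
Throughout this section, $K$ is an algebraically closed difference field of any characteristic.

\subsection{The definition}
A \emph{system} $D$ consists of closed subvarieties $V$ and $W$ of affine spaces, together with polynomial maps $\alpha : W \to V$ and $\beta : W \to V^\sigma$. Its set of solutions is
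\[ X_D = \{w \in W : \beta(w) = \sigma(\alpha(w))\}.\]
Write $V_i, W_i, \alpha_i, \beta_i$ for the result of applying $\sigma^i$ to the coefficients. A \emph{path} of length $n$ is a tuple $(w_0, \ldots, w_{n-1})$ with $w_i \in W_i$ and $\beta_i(w_i) = \alpha_{i+1}(w_{i+1})$. It starts at $\alpha_0(w_0)$ and ends at $\beta_{n-1}(w_{n-1})$. Let $P_n$ be the variety of paths of length $n$, and $P_n(x)$ the subvariety of those starting at $x$.

\begin{definition}
The system $D$ is \emph{mixing}, with parameters $r, d \ge 0$ and $n \ge 1$, if it satisfies these conditions:
\begin{description}
\item[M1:] $V$ and $W$ are smooth and irreducible, of dimensions $r$ and $r + d$.
\item[M2:] Every fiber of $\alpha$ has dimension at most $d$.
\item[M3:] $\beta$ is primary.
\item[M4:] For each $x \in V$, either $P_n(x)$ is empty, or it is irreducible and the endpoint map $P_n(x) \to V_n$ is primary.
\end{description}
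\end{definition}
One can view $V$ as the set of states of a Markov chain and $W$ as the set of its moves. Condition M4 then says that the chain is close to equilibrium after $n$ moves.

A \emph{format} records the two ambient dimensions, the numbers of defining equations, a bound on all degrees, and the parameters $r,d,n$. A system of a given format is \emph{coded} by its tuple $b$ of coefficients. By Fact~\ref{definable}, being mixing is a condition on $b, \sigma(b), \ldots, \sigma^n(b)$ in the language of fields, computable from the format.

\begin{remark}\label{trivial}
If $V$ is a point and $W$ is smooth and irreducible, then $D$ is mixing and $X_D = W$. For a less trivial example, take $V = \mathbb{G}_m$ and $W = \mathbb{G}_m^2$, with $\alpha(x,y) = x$. If $\beta(x,y) = xy^2$, as in (\ref{example}), then M4 fails outside characteristic 2. Adjoining a square root $u$ of $x$ replaces this system by the two systems $\sigma(u) = \pm uy$, each of which is mixing.
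\end{remark}

\subsection{Finding mixing systems}
Fix a difference subfield of $K$, and let $k$ be the set of elements of $K$ that are transformally algebraic over it. Then $k$ is an algebraically closed difference field, and it contains every element of $K$ that is transformally algebraic over $k$. In this subsection, closures, independence, and transcendence degrees are taken over $k$. For a tuple $a$, write $a_i = \sigma^i(a)$.

\begin{lemma}\label{states}
Let $a$ be a finite tuple from $K$. There are $n \ge 1$ and a finite tuple $x$, beginning with $a$ and algebraic over $a_0, \ldots, a_s$ for some $s$, such that
\begin{description}
\item[(a)] $x_{i+1} \ind_{x_i} x_0 \ldots x_i$ for all $i \ge 0$;
\item[(b)] $x_0 \ind x_n$;
\item[(c)] $\dcl(x_0, \ldots, x_n) \cap \acl(x_0,x_n) = \dcl(x_0,x_n)$.
\end{description}
\end{lemma}
\begin{proof}
The numbers $\trdeg(a_{s+1}/a_0 \ldots a_s)$ are non-increasing, so they are constant from some $s$ on. Replace $a$ by $(a_0, \ldots, a_s)$. Then $a_{i+1} \ind_{a_i} a_{\le i}$ for all $i \in \Zz$. By transitivity,
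\begin{equation}\label{markov}
a_{\ge i} \ind_{a_i} a_{\le i} \qquad \text{for all } i \in \Zz.
\end{equation}
We will choose $x$ interalgebraic with $a$, so (a) will follow from (\ref{markov}). Put $A_i = \acl(a_i)$, $L_i = \acl(a_{\le i})$, and $F_i = \acl(a_{\ge i})$.

\begin{claim}\label{far}
There is $h \ge 1$ such that $L_i \ind F_j$ whenever $j - i \ge h$.
\end{claim}
\begin{proof}
For $j \ge 1$, equation (\ref{markov}) gives
\[ \trdeg(a_{j-1}/a_0) = \trdeg(a_j/a_1) = \trdeg(a_j/a_0a_1) \le \trdeg(a_j/a_0).\]
These numbers are bounded, so equality holds for large $j$. For such $j$, the tuple $a_j$ has the same locus over $A_0$, over $\acl(a_0,a_1)$, and over $A_1$.

Let $C_j$ be the least algebraically closed field between $k$ and $A_0$ such that $a_j \ind_{C_j} a_0$. It is obtained from the field of definition of the locus of $a_j$ over $A_0$. By the preceding paragraph, $C_j = \sigma(C_{j-1})$ for large $j$. Moreover $a_{j+1} \ind_{a_j} a_0$, so $a_j a_{j+1} \ind_{C_j} a_0$, and therefore $C_{j+1} \subseteq C_j$. The $C_j$ thus stabilize at a field $C$ with $\sigma(C) = C$. Since $C$ has finite transcendence degree over $k$, its elements are transformally algebraic over $k$. So $C = k$.

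We conclude that there is $h \ge 1$ with $a_i \ind a_j$ whenever $j - i \ge h$. Applying (\ref{markov}) at $j$ gives $a_i \ind F_j$. Applying it at $i$ then gives $L_i \ind F_j$.
\end{proof}

For $i < j$, let $M_{i,j} = \dcl(L_i, a_i, \ldots, a_j, F_j)$. This field shrinks as $i$ decreases or $j$ increases.

\begin{claim}
If $i \le -h$ and $j \ge h$, then $A_0 \cap M_{i,j}$ is a finite extension of $\dcl(a_0)$.
\end{claim}
\begin{proof}
Let $B = \dcl(L_i,F_j)$. By Claim~\ref{far}, the fields $L_i$, $A_0$, $F_j$ are independent, so $A_0$ and $B$ are linearly disjoint over $k$. Each element of $A_0$ therefore has the same degree over $\dcl(a_0)$ as over $\dcl(B,a_0)$. Now $M_{i,j}$ is the perfect closure of a finitely generated extension of $B$. So the relative algebraic closure of $\dcl(B,a_0)$ in $M_{i,j}$ is finite over $\dcl(B,a_0)$. It follows that the elements of $A_0 \cap M_{i,j}$ have bounded degree over the perfect field $\dcl(a_0)$.
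\end{proof}

After increasing $h$, we may assume that $A_0 \cap M_{i,j}$ is the same field for all $i \le -h$ and $j \ge h$. Write this field as $\dcl(x)$, where $x$ is a finite tuple beginning with $a$. Applying powers of $\sigma$, we get
\begin{equation}\label{stable}
\dcl(x_l) = A_l \cap M_{i,j} \qquad \text{whenever } i \le l - h \text{ and } j \ge l + h.
\end{equation}
Let $n = 2h$. Then (b) holds by Claim~\ref{far}.

For (c), put $M = M_{-h,3h}$. By (\ref{stable}), $M$ contains $x_0, \ldots, x_n$. Let $z \in M \cap \acl(a_0,a_n)$. We have $M \subseteq \dcl(L_h,F_h)$, and $a_h \ind a_0a_n$ by Claim~\ref{far}. In view of (\ref{markov}), Lemma~\ref{three} shows that $z$ lies in the compositum $A_0A_n$.

By (\ref{stable}), every element of $\Gal(A_0/\dcl(x_0))$ extends to an automorphism that fixes $M_{-h,h}$ pointwise. This field contains both $A_n$ and $M$. Likewise, every element of $\Gal(A_n/\dcl(x_n))$ extends to an automorphism fixing $M_{h,3h}$, which contains both $A_0$ and $M$. These automorphisms fix $z$, and their restrictions generate $\Gal(A_0A_n/\dcl(x_0,x_n))$. Hence $z \in \dcl(x_0,x_n)$.
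\end{proof}

\begin{theorem}\label{exists}
Let $z$ be a finite tuple from $K$ satisfying a quantifier-free formula $\theta$ of difference rings with parameters in $k$. There is a mixing system $D$ with coefficients in $k$ such that
\[ z \in \pr(X_D) \subseteq \theta(K),\]
where $\pr$ is the projection to the first $|z|$ coordinates. The parameter $d$ of $D$ is the transformal transcendence degree of $z$ over $k$.
\end{theorem}
\begin{proof}
Write $\theta(z)$ as $\theta_0(z_0, \ldots, z_s)$, where $\theta_0$ is a quantifier-free formula of fields. Apply Lemma~\ref{states} to $a = (z_0, \ldots, z_s)$, obtaining $x$ and $n$. Let $V$ be the locus of $x_0$ over $k$, let $W$ be the locus of $(x_0,x_1)$, and let $\alpha$ and $\beta$ be the projections. Define $r$ and $d$ by $\dim V = r$ and $\dim W = r + d$. By (a), $\trdeg(x_0 \ldots x_j) = r + jd$. Hence $\trdeg(z_0 \ldots z_j) = jd + O(1)$, which identifies $d$ with the transformal transcendence degree.

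By (b) and (c),
\[ \dcl(x_0, \ldots, x_n) \cap \acl(x_0) = \dcl(x_0,x_n) \cap \acl(x_0) = \dcl(x_0).\]
So $\alpha$ is primary. The same computation at $x_n$ shows that $\beta_{n-1}$, and hence $\beta$, is primary.

We may pass to principal open subsets of $V$ and $W$ defined over $k$, embedding them as closed sets by adding coordinates. Shrink $V$ so that it is smooth. Then shrink $W$ so that it is smooth, maps into $V \times V^\sigma$, and is flat over $V$. Now M1, M2, and M3 hold.

We claim that $P_j$ is irreducible, with generic point the path through $x_0, \ldots, x_j$. This is clear for $j = 1$. Assume it for $j$. The projection $P_j \times_{V_j} W_j \to P_j$ is flat, so each component of $P_{j+1}$ dominates $P_j$. The generic fiber is a base change of $\alpha_j^{-1}(x_j)$, so it is geometrically irreducible. By (a), the point $(x_j,x_{j+1})$ is generic in this fiber over $x_0, \ldots, x_j$. The claim follows.

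Consequently $P_n(x_0)$ is geometrically irreducible, by the displayed equation, and its endpoint map is primary, by (b) and (c). By Fact~\ref{definable}, the same holds at all points of a dense principal open set $V' \subseteq V$ defined over $k$. We may also assume that $\theta_0$ holds throughout $V'$. Replace $V$ by $V'$ and $W$ by $\alpha^{-1}(V') \cap \beta^{-1}((V')^\sigma)$. This preserves M1--M3 and replaces each variety of paths by an open subset, so M4 holds as well.

The point of $W$ given by $(x_0,x_1)$ is a solution, so $z \in \pr(X_D)$. The equations of $W$ force the initial coordinates of any solution to have the form $(z', \sigma(z'), \ldots, \sigma^s(z'))$. These coordinates satisfy $\theta_0$, so $z'$ satisfies $\theta$.
\end{proof}

\section{Irreducibility}\label{sec-irred}
When $\sigma = \phi_q$, the set $X_D$ is a closed subvariety of $W$.

\begin{theorem}\label{irreducible}
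From a format one can compute a number $q_0$ with the following property. Let $q \ge q_0$, let $K$ be algebraically closed of characteristic $p$, and let $D$ be a mixing system of that format over $(K,\phi_q)$. Then $X_D$ is irreducible of dimension $d$.
\end{theorem}

For a fixed format and a fixed $q$, this is a first-order statement about the field $K$. So we may assume that $K = \Ff_p^{alg}$. Choose $m_0 \ge 2$ such that $D$ and all the components of $X_D$ are defined over $\Ff_{q^{m_0}}$. Let $m$ be a multiple of $m_0$, and work over $\Ff = \Ff_{q^m}$. Note that $V_m = V_0$. We will estimate $|X_D(\Ff)|$ as $m$ grows.

\subsection{Convergence to equilibrium}
Let $\gamma = (\alpha,\beta) : W \to V_0 \times V_1$. Define two kernels from $V_0$ to $V_1$:
\[ T_0 = \gamma_!\Lambda(d)[2d], \qquad U_0 = \Lambda(r)[2r].\]
The first represents a move of the Markov chain, and the second a jump to a random state. By M1, the dualizing complexes of $W$ and $V_0 \times V_1$ are $\Lambda(r+d)[2r+2d]$ and $\Lambda(2r)[4r]$. After a twist and a shift, the adjunction map $\gamma_!\omega_W \to \omega_{V_0 \times V_1}$ becomes a map $T_0 \to U_0$. Choose a cone $N_0$. Conjugating by powers of $\phi_q$, we obtain distinguished triangles
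\[ T_i \to U_i \to N_i \to T_i[1]\]
of kernels from $V_i$ to $V_{i+1}$. For a complex $A$ on $V_i$,
\begin{equation}\label{actions}
A * T_i = \beta_{i!}\alpha_i^*A\,(d)[2d], \qquad A * U_i = R\Gamma_c(V_i,A) \otimes \Lambda(r)[2r].
\end{equation}
By M2 and Lemma~\ref{mass}, neither operation increases mass. Hence $\mu(A * N_i) \le \mu(A)$.

\begin{lemma}\label{contraction}
For every $i$, all rows of $N_i * N_{i+1} * \cdots * N_{i+n}$ are small.
\end{lemma}
\begin{proof}
The conjugates of $D$ are mixing, so we may take $i = 0$. Call a complex on $V_j$ \emph{balanced} if it can be built by shifts and cones from small complexes and from complexes $E \otimes \Lambda(r)$, where $E$ is a complex on a point with $\mu(E) \le 0$.

\begin{claim}\label{kill}
If $A$ is a balanced complex on $V_j$, then $A * N_j$ is small.
\end{claim}
\begin{proof}
We may take $j = 0$. The operation $* N_0$ preserves triangles and smallness, and commutes with tensoring by $E$. So it suffices to treat $A = \Lambda(r)[2r]$. In this case $A * N_0$ is the cone of the natural map
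\[ \beta_!\omega_W \to \pr_{2!}\omega_{V_0 \times V_1}.\]
Both $\beta$ and $\pr_2$ are primary. Apply Lemma~\ref{primary} to both, with a common open set $O \subseteq V_1$. It remains to see that the induced map on $\Hh^{-2r}$ is an isomorphism over $O$, as everything else contributing to the cone is small.

This map is an endomorphism of $\Lambda(r)$, so it is a scalar. On applying $H^{2r}_c(O,-)$, it becomes
\[ H^0_c(\beta^{-1}(O),\omega) \to H^0_c(V_0 \times O,\omega).\]
The latter map commutes with the trace maps to $\Lambda$, which are isomorphisms. So the scalar is non-zero.
\end{proof}

Fix $x \in V_0$, and put
\[ A_j = \delta_x * T_0 * \cdots * T_{j-1}, \qquad B_j = \delta_x * N_0 * \cdots * N_{j-1}.\]
Each $A_j$ has mass at most $0$. We show by induction that there is a map $B_j \to A_j[j]$ with balanced cone. For $j = 0$, take the identity. Given the map for $j$, consider the composite
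\[ B_j * N_j \to A_j[j] * N_j \to A_j[j] * T_j[1] = A_{j+1}[j+1].\]
The cone of the first arrow is small by Claim~\ref{kill}. The cone of the second is a shift of $A_j * U_j$, which is balanced by (\ref{actions}). By the octahedral axiom, the composite has balanced cone.

By base change, $A_n = g_!\Lambda(nd)[2nd]$, where $g : P_n(x) \to V_n$ is the endpoint map. If $P_n(x)$ is empty, then $A_n = 0$. Otherwise $g$ is primary by M4, and $\dim P_n(x) \le nd$ by M2. If this inequality is strict, $A_n$ is small. If not, Lemma~\ref{primary} builds $A_n$ from small complexes and the extension by zero of $\Lambda(r)$ from a dense open set. That extension differs from $\Lambda(r)$ by a small sheaf.

In all cases $A_n$ is balanced, and hence so is $B_n$. By Claim~\ref{kill}, $B_{n+1}$ is small.
\end{proof}

\subsection{Counting points}
\begin{lemma}\label{count}
There is a constant $C$, computable from the format, such that
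\[ \left| \frac{|V(\Ff)|}{q^{mr}} - \frac{|X_D(\Ff)|}{q^{md}} \right| \le C^m q^{\,r - \frac{1}{2}\lfloor m/(n+1) \rfloor}.\]
\end{lemma}
\begin{proof}
Let $S = \prod_{i \in \Zz/m} V_i$, and let
\[ \mathcal{N} = \bigotimes_{i \in \Zz/m} \pr_{i,i+1}^* N_i.\]
By base change and the projection formula,
\[ H^*_c(S,\mathcal{N}) = H^*_c\big(V_0, \Delta^*(N_0 * \cdots * N_{m-1})\big),\]
where $\Delta$ is the diagonal of $V_0$. Call this graded space $H$.

By Fact~\ref{complexity}, the $N_i$ have bounded complexity, and composing with one of them multiplies complexity by a bounded factor. Each composition takes place on a product of only three of the $V_i$, so the bounds depend only on the format. Thus $\dim H \le C^m$ for a computable $C$.

By Lemmas~\ref{contraction} and \ref{mass}(c), the rows of $N_0 * \cdots * N_{m-1}$ have mass at most $-\lfloor m/(n+1) \rfloor$. In particular, this number bounds the weights of every stalk. By Lemma~\ref{mass}(b), the weights of $H$ are at most $2r - \lfloor m/(n+1) \rfloor$.

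Next we descend from $\Ff$ to $\Ff_q$. Raising coordinates to the power $q$ gives morphisms $\phi_q : V_i \to V_{i+1}$. The map
\[ \Phi(x_0, \ldots, x_{m-1}) = (\phi_q x_{m-1}, \phi_q x_0, \ldots, \phi_q x_{m-2})\]
is the Frobenius endomorphism for an $\Ff_q$-structure on $S$, namely the Weil restriction of $V$. Its fixed points are the tuples $(x, \phi_q x, \ldots, \phi_q^{m-1}x)$ with $x \in V(\Ff)$.

Since $N_{i+1}$ is the conjugate of $N_i$, there are canonical isomorphisms $\phi_q^*N_{i+1} \cong N_i$. Going once around $\Zz/m$, they compose to the Frobenius structure of $N_i$ over $\Ff$. Tensoring them and permuting the factors cyclically, with the Koszul sign rule, gives an isomorphism $\Phi^*\mathcal{N} \cong \mathcal{N}$. Its $m$th power is the Frobenius structure of $\mathcal{N}$ over $\Ff$. So each eigenvalue $\lambda$ of $\Phi$ on $H$ satisfies
\begin{equation}\label{eigen}
|\lambda| \le q^{\,r - \frac{1}{2}\lfloor m/(n+1) \rfloor}.
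\end{equation}

Consider the fixed point attached to $x \in V(\Ff)$. Let $E$ be the graded stalk of $N_0$ at $(x,\phi_q x)$, and let $f$ be the Frobenius of $\Ff$ acting on $E$. The stalk of $\mathcal{N}$ is $E^{\otimes m}$, and $\Phi$ acts by a cyclic shift followed by $f$ in one factor. The alternating trace of this map equals the alternating trace of $f$. Indeed, in a homogeneous basis only the tensors $e \otimes \cdots \otimes e$ contribute, and if $e$ has degree $j$, the sign is $(-1)^{mj}(-1)^{(m-1)j} = (-1)^j$. By the triangle defining $N_0$, the alternating trace of $f$ is
\[ q^{-mr} - q^{-md}\,\big|\{w \in W(\Ff) : \alpha(w) = x,\ \beta(w) = \phi_q x\}\big|.\]
Sum over $x$, and apply the Grothendieck trace formula \cite{SGA} to the cohomology sheaves of $\mathcal{N}$. We find that $q^{-mr}|V(\Ff)| - q^{-md}|X_D(\Ff)|$ is the alternating trace of $\Phi$ on $H$. The lemma follows from (\ref{eigen}) and the bound on $\dim H$.
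\end{proof}

\begin{proof}[Proof (of Theorem~\ref{irreducible})]
Take $q_0 > C^{2(n+1)}$. Fix $q \ge q_0$, and let $m$ tend to infinity through the multiples of $m_0$. The bound in Lemma~\ref{count} tends to zero. By the Lang--Weil estimates, $|V(\Ff_{q^m})|/q^{mr} \to 1$, and therefore $|X_D(\Ff_{q^m})|/q^{md} \to 1$. By Lang--Weil again, $X_D$ has dimension $d$ and has exactly one component of that dimension.

On the other hand, $X_D$ is the preimage of the diagonal under $(\beta, \phi_q \circ \alpha) : W \to V_1 \times V_1$. As $V_1$ is smooth, $X_D$ is locally cut out in $W$ by $r$ equations. So it has no component of dimension less than $d$.
\end{proof}

\section{Hilbert's Tenth Problem}\label{sec-h10}
Fix a quantifier-free formula $\theta(z,u)$ in the language of difference rings, with $u$ a single variable. We are interested in the sentence $\exists z\, \theta(z,t)$. When $b$ codes a system of some format, write $X_b$ for its set of solutions, and $Z_b$ for the projection of $X_b$ to the first $|z|$ coordinates. We only consider formats for which the projections that we use make sense.

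For each format $f$, define two formulas:
\begin{itemize}
\item $\chi_f(u,b)$ says that $b$ codes a mixing system of format $f$, and that $\theta(z,u)$ holds for all $z \in Z_b$.
\item $\psi_f(u,b)$ says that $\chi_f(u,b)$ holds, and that if $u$ is in the valuation ring, then some point of $Z_b$ has all its coordinates in the valuation ring.
\end{itemize}
Let $G = \Aut(K_p/\Ff_p^{alg})$. This group commutes with $\phi_q$, so it preserves $\chi_f$. It need not preserve $\psi_f$.

\subsection{From all places to one}
\begin{lemma}\label{orbit}
Suppose $\Mm_q \models \chi_f(t,b)$ and $X_b$ is irreducible. The following are equivalent:
\begin{description}
\item[(a)] $Z_b$ has a point with coordinates in $R_p$.
\item[(b)] $\Mm_q \models \psi_f(\tau t,\tau b)$ for every $\tau \in G$.
\end{description}
\end{lemma}
\begin{proof}
The places of $R_p$ are exactly the rings $\tau^{-1}(\Oo_p)$, for $\tau \in G$ with $\tau t \in \Oo_p$. Indeed, such a ring contains $t$ and is integrally closed, so it contains $R_p$. Conversely, a place of $R_p$ restricts to the $(t-c)$-adic valuation of $\Ff_p^{alg}(t)$ for some constant $c$. So does $\tau^{-1}(\Oo_p)$ when $\tau t = t + c$, and any two extensions of this valuation to $K_p$ are conjugate over $\Ff_p^{alg}(t)$.

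Since $\tau(Z_b) = Z_{\tau b}$, condition (b) says that $Z_b$ has a point over every place of $R_p$. Now apply Fact~\ref{rumely} to the projection of $X_b$.
\end{proof}

\subsection{Defining the orbits}
It remains to eliminate the quantifier over $G$ in Lemma~\ref{orbit}(b). We do so with a second mixing system, which traces out the orbit of $(t,b)$.

A \emph{pattern} is a triple $\pi = (f,f',g)$. Here $f$ is a format, and $f'$ is a format whose parameter $d$ is at most 1. The last entry $g$ is a list of one-variable difference polynomials $g_i$ over $\Zz$, one for each entry $c_i$ of a code of format $f'$. We require the coefficients of each $g_i$ to have greatest common divisor 1.

Call a tuple $c$ \emph{admissible} for $\pi$ if it codes a mixing system of format $f'$ and $g_i(c_i) = 0$ for all $i$. In that case, let $Y_c$ be the projection of $X_c$ to its initial coordinates $(u,b)$, where $b$ has the length of a code of format $f$. Let $\rho_\pi(z,u)$ be the formula
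\[ \exists b, c : \ c \text{ is admissible for } \pi \ \wedge\ (u,b) \in Y_c \ \wedge\ \chi_f(u,b) \ \wedge\ z \in Z_b.\]

\begin{lemma}\label{patterns}
From $\theta$ one can compute a finite set $\Pi$ of patterns such that every algebraically closed difference field satisfies
\begin{equation}\label{cover}
\forall z, u : \ \theta(z,u) \to \bigvee_{\pi \in \Pi} \rho_\pi(z,u).
\end{equation}
\end{lemma}
\begin{proof}
Suppose $\theta(z,u)$ holds in such a field. Apply Theorem~\ref{exists} to $z$, taking for $k$ the elements that are transformally algebraic over $u$. We get a format $f$ and a code $b$, transformally algebraic over $u$, such that $\chi_f(u,b)$ holds and $z \in Z_b$.

The tuple $(u,b)$ has transformal transcendence degree at most 1. Apply Theorem~\ref{exists} to it, with the trivial formula, this time taking for $k$ the elements that are transformally algebraic over the prime field. We get a mixing system with $d \le 1$ and with code $c$, such that $(u,b) \in Y_c$. Each entry of $c$ is a root of a difference polynomial of the required kind. So $\rho_\pi(z,u)$ holds for some pattern $\pi$.

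By compactness, (\ref{cover}) follows from the axioms of algebraically closed difference fields for some finite $\Pi$. These axioms are recursive, so we can find $\Pi$ by enumerating proofs.
\end{proof}

For a pattern $\pi = (f,f',g)$, let $\Theta_\pi$ be the following sentence:
\begin{quote}
There is a tuple $c$, admissible for $\pi$, such that the coordinate $u$ takes infinitely many values on $Y_c$, and all but finitely many $(u,b) \in Y_c$ satisfy $\psi_f(u,b)$.
\end{quote}
By Fact~\ref{acvf}, this is expressed in all the $\Mm_q$ by a single first-order sentence.

\begin{lemma}\label{equivalence}
Let $\Pi$ be a finite set of patterns, and suppose that $(K_p,\phi_q)$ has the following properties:
\begin{description}
\item[(i)] It satisfies (\ref{cover}).
\item[(ii)] Every tuple admissible for a pattern in $\Pi$ is constant.
\item[(iii)] For every mixing system $D$ whose format occurs in $\Pi$, the variety $X_D$ is irreducible of dimension $d$.
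\end{description}
Then $\Rr_q \models \exists z\, \theta(z,t)$ if and only if $\Mm_q \models \bigvee_{\pi \in \Pi} \Theta_\pi$.
\end{lemma}
\begin{proof}
Suppose $\Theta_\pi$ holds, with witness $c$. By (ii), $Y_c$ is a constructible set defined over $\Ff_p^{alg}$. Its projection to the coordinate $u$ is infinite, so it omits only finitely many points, all of them constant. Hence $(t,b) \in Y_c$ for some $b$. For each $\tau \in G$, the tuple $(\tau t,\tau b)$ is a non-constant point of $Y_c$. The finitely many points of $Y_c$ at which $\psi_f$ fails are constant, by Fact~\ref{acvf}. So $\psi_f(\tau t,\tau b)$ holds for all $\tau$. In particular $\chi_f(t,b)$ holds, and $X_b$ is irreducible by (iii). Lemma~\ref{orbit} gives a point $z \in Z_b$ with coordinates in $R_p$, and this point satisfies $\theta(z,t)$.

Conversely, suppose $\theta(z,t)$ holds for a tuple $z$ from $R_p$. By (i), $\rho_\pi(z,t)$ holds for some $\pi \in \Pi$, with witnesses $b$ and $c$. By (iii) and Lemma~\ref{orbit}, $\psi_f$ holds on the $G$-orbit of $(t,b)$.

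Choose $w \in X_c$ projecting to $(t,b)$. By (ii) and (iii), $X_c$ is an irreducible variety over $\Ff_p^{alg}$ of dimension at most 1. As $w$ is not constant, $X_c$ is a curve with generic point $w$. Any other non-constant point $w' \in X_c$ is also generic. The field $K_p$ is an algebraic closure of both $\Ff_p^{alg}(w)$ and $\Ff_p^{alg}(w')$, so $w' = \tau w$ for some $\tau \in G$.

Thus the non-constant points of $Y_c$ form the $G$-orbit of $(t,b)$. The coordinate $u$ takes infinitely many values on this orbit. The points of $Y_c$ at which $\psi_f$ fails form a definable set of constant tuples, which must be finite by Fact~\ref{acvf}. So $c$ witnesses $\Theta_\pi$.
\end{proof}

\begin{theorem}\label{translate}
From an existential sentence $\varphi$ in the language of difference rings with a constant $t$, one can compute a sentence $\Theta$ in the language of valued difference fields such that, for every prime power $q$,
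\[ \Rr_q \models \varphi \iff \Mm_q \models \Theta.\]
\end{theorem}
\begin{proof}
Write $\varphi$ as $\exists z\, \theta(z,t)$, and compute $\Pi$ as in Lemma~\ref{patterns}. Compute $q_0$ so large that Theorem~\ref{irreducible} applies to all formats in $\Pi$, and so that $q_0$ exceeds the degrees of all the $g_i$ in $\Pi$. Let $q \ge q_0$. Substituting $\phi_q$ for $\sigma$ sends distinct monomials of $g_i$ to distinct powers of the variable. The result is a non-zero polynomial over $\Ff_p$, whose roots are constant. So the hypotheses of Lemma~\ref{equivalence} hold, and we have a sentence that works for all $q \ge q_0$.

For a single $q < q_0$ the problem is classical, but we can also reuse the argument. Allow only patterns in which both formats have $r = 0$ and the $g_i$ are ordinary polynomials. Conditions (ii) and (iii) are then automatic, by Remark~\ref{trivial}. Repeat the proof of Lemma~\ref{patterns} for the theory of algebraically closed fields of characteristic $p$ with $\sigma = \phi_q$, in which $\theta$ is a constructible condition. For the first system, take a smooth affine open subset of the locus of $z$ over $\Ff_p(u)^{alg}$ on which $\theta$ holds. For the second, take a smooth affine open subset of the locus of $(u,b)$ over $\Ff_p^{alg}$. This yields (i), and Lemma~\ref{equivalence} gives a sentence that works for $q$.

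The fixed field of $\phi_q$ has $q$ elements, so these finitely many cases can be combined into one sentence.
\end{proof}

\begin{corollary}\label{h10}
Given a boolean combination $\varphi$ of existential sentences, one can decide whether $\Rr_q \models \varphi$ for some $q$, for all $q$, for infinitely many $q$, or for all but finitely many $q$. The same is true if $q$ is restricted to the powers of a given prime.
\end{corollary}
\begin{proof}
Theorem~\ref{translate} extends to boolean combinations. Apply Fact~\ref{dor}(a) to the resulting sentence and to its negation. A restriction on the characteristic can be built into the sentence.
\end{proof}

\begin{corollary}\label{periodic}
For each prime $p$ and existential sentence $\varphi$, the set $\{e \ge 1 : \Rr_{p^e} \models \varphi\}$ is eventually periodic.
\end{corollary}
\begin{proof}
Let $\Theta$ be as in Theorem~\ref{translate}. If the corollary fails, then for each $j$ there are $e_j, e'_j \ge j$, congruent modulo $j!$, such that $\Theta$ holds in $\Mm_{p^{e_j}}$ and fails in $\Mm_{p^{e'_j}}$. Take the ultraproducts of these two sequences along the same non-principal ultrafilter. They induce the same automorphism of $\Ff_p^{alg}$ but disagree about $\Theta$, contrary to Fact~\ref{dor}(b).
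\end{proof}

\section{Undecidability}\label{sec-undec}
A domain is \emph{absolutely integrally closed} if every monic polynomial over it splits into linear factors. Let $R$ be such a domain, of characteristic $p$, and suppose that $R$ is not local. Then there is $u \in R$ such that neither $u$ nor $1-u$ is a unit. Let $\Gamma(c,e;a,u)$ be the formula
\[ \sigma(c) = c \ \wedge\ \sigma(e) = e \ \wedge\ \exists x : \big( (u - c)(\sigma(x) - x) = a \ \wedge\ u \mid x \ \wedge\ (1-u) \mid (x - e) \big).\]
Roughly, $e$ is the difference between the root of an Artin--Schreier equation that vanishes at $u = 0$ and the root that vanishes at $u = 1$. This is an additive form of the comparison of square roots in \cite{Johnson}, Theorem 6.1.

\begin{lemma}\label{coding}
Interpret $\sigma$ as $\phi_q$ on $R$, and let $u$ be as above.
\begin{description}
\item[(a)] For each $a \in R$, the formula $\Gamma(c,e;a,u)$ defines the graph of a partial function from $\Ff_q$ to $\Ff_q$.
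\item[(b)] Every function $h : \Ff_q \to \Ff_q$ arises from some $a \in R$.
\end{description}
\end{lemma}
\begin{proof}
The element $u$ is a non-zero non-unit, so it is transcendental over $\Ff_p$.
\begin{description}
\item[(a)] Given $c$, the equation determines $x$ up to adding an element of $\Ff_q$. Since $\Ff_q \cap uR = 0$, at most one solution $x$ is divisible by $u$. Since $\Ff_q \cap (1-u)R = 0$, this $x$ determines $e$.
\item[(b)] The ring $R$ contains a copy of $R_p$ in which $u$ plays the role of $t$. By (a), it suffices to find $a$ and the witnesses in this copy. Let $X$ be the variety over $K_p$ defined by
\[ x_c^q - x_c = \frac{a}{u - c} \qquad (c \in \Ff_q),\]
in the variables $a$ and $x_c$. It is an \'etale Galois cover of the $a$-line, with group $(\Ff_q,+)^q$. Its quotients of degree $p$ are the curves
\[ y^p - y = a \sum_{c \in \Ff_q} \frac{\lambda_c}{u - c},\]
where the $\lambda_c \in \Ff_q$ are not all zero. The sum is non-zero, by the uniqueness of partial fractions, so each of these curves is isomorphic to the $y$-line. As all the quotients of degree $p$ are connected, $X$ is connected. Being smooth, it is irreducible.

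Map $X$ to affine space by the functions
\[ a, \qquad \frac{x_c}{u}, \qquad \frac{x_c - h(c)}{1-u} \qquad (c \in \Ff_q).\]
Let $\Oo$ be a place of $R_p$. One of $u$ and $1-u$ is a unit of $\Oo$. If $1-u$ is a unit, the point $a = 0$, $x_c = 0$ maps to a point over $\Oo$. If $u$ is a unit, the point $a = 0$, $x_c = h(c)$ does. By Fact~\ref{rumely}, some point of $X$ maps to a point over $R_p$. Its coordinate $a$ is as required. \qedhere
\end{description}
\end{proof}

\begin{theorem}\label{undecidable}
Let $Q$ be an infinite set of prime powers. For each $q \in Q$, let $S_q$ be an absolutely integrally closed domain of characteristic $p$ that is not local. Then the set of sentences true in $(S_q,\phi_q)$ for all $q \in Q$ is undecidable. So is the set of sentences true for all but finitely many $q \in Q$.
\end{theorem}
\begin{proof}
Let $\eta$ be a sentence in the language with one binary relation. Let $\eta^*$ be the sentence of difference rings that says the following:
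\begin{quote}
There is $u$ such that $u$ and $1-u$ are non-units, and there are $a_0,a_1,a_2$ such that each $\Gamma(-,-;a_i,u)$ defines a total function $h_i$ on the fixed field. Moreover, $\eta$ holds in the structure whose universe is the image of $h_0$, and whose relation consists of those pairs $(h_1(c),h_2(c))$ with both entries in this universe.
\end{quote}
If $\eta$ has no finite model, then $\eta^*$ fails for every $q$. If $\eta$ has a model of size $s$, then $\eta^*$ holds whenever $q > s^2$, by Lemma~\ref{coding}. So $\neg\eta^*$ belongs to either of the two sets exactly when $\eta$ has no finite model. This condition is undecidable by Trakhtenbrot's theorem \cite{Trak}.
\end{proof}

\begin{corollary}\label{two}
Let $q$ range over any infinite set of prime powers. For each of the following families, both the common theory and the set of sentences true for all but finitely many $q$ are undecidable:
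\begin{itemize}
\item The rings $\Rr_q$, even without the constant $t$.
\item Any family of structures $(K,\Oo,\Oo',\phi_q)$, one for each $q$, in which $K$ is algebraically closed of characteristic $p$, and $\Oo$ and $\Oo'$ are incomparable valuation rings of $K$.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{undecidable} to $R_p$ in the first case. In the second, apply it to the definable ring $\Oo \cap \Oo'$, which is absolutely integrally closed and has two maximal ideals.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CH} Z.~Chatzidakis and E.~Hrushovski. Model theory of difference fields. \emph{Trans. Amer. Math. Soc.} 351 (1999), 2997--3071.
\bibitem{Cohn} R.~M. Cohn. \emph{Difference Algebra}. Interscience, 1965.
\bibitem{SGA} P.~Deligne. \emph{Cohomologie \'etale} (SGA $4\frac12$). Lecture Notes in Math. 569, Springer, 1977.
\bibitem{Weil2} P.~Deligne. La conjecture de Weil. II. \emph{Publ. Math. IH\'ES} 52 (1980), 137--252.
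\bibitem{Denef} J.~Denef. The Diophantine problem for polynomial rings of positive characteristic. In \emph{Logic Colloquium '78}, North-Holland, 1979, 131--145.
\bibitem{DoHa} Y.~Dor and Y.~Halevi. Contracting endomorphisms of valued fields. arXiv:2305.18963.
\bibitem{DH} Y.~Dor and E.~Hrushovski. Specialization of difference equations and high Frobenius powers. arXiv:2212.05366.
\bibitem{vdD} L.~van den Dries. Elimination theory for the ring of algebraic integers. \emph{J. Reine Angew. Math.} 388 (1988), 189--205.
\bibitem{vdDM} L.~van den Dries and A.~Macintyre. The logic of Rumely's local-global principle. \emph{J. Reine Angew. Math.} 407 (1990), 33--56.
\bibitem{vdDS} L.~van den Dries and K.~Schmidt. Bounds in the theory of polynomial rings over fields. A nonstandard approach. \emph{Invent. Math.} 76 (1984), 77--91.
\bibitem{HHYZ} M.~Hils, E.~Hrushovski, J.~Ye, and T.~Zou. Lang--Weil type estimates in finite difference fields. Preprint, 2024.
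\bibitem{Hr} E.~Hrushovski. The elementary theory of the Frobenius automorphisms. arXiv:math/0406514.
\bibitem{Johnson} W.~Johnson. Forking and dividing in fields with several orderings and valuations. \emph{J. Math. Log.} 22 (2022).
\bibitem{MB} L.~Moret-Bailly. Groupes de Picard et probl\`emes de Skolem. I, II. \emph{Ann. Sci. \'Ecole Norm. Sup.} 22 (1989), 161--179 and 181--194.
\bibitem{RL} A.~Rojas-Le\'on. On the number of rational points on curves over finite fields with many automorphisms. \emph{Finite Fields Appl.} 19 (2013), 1--15.
\bibitem{Rumely} R.~Rumely. Arithmetic over the ring of all algebraic integers. \emph{J. Reine Angew. Math.} 368 (1986), 127--133.
\bibitem{QST} W.~Sawin, A.~Forey, J.~Fres\'an, and E.~Kowalski. Quantitative sheaf theory. \emph{J. Amer. Math. Soc.} 36 (2023), 653--726.
\bibitem{Tao} T.~Tao. Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets. \emph{Contrib. Discrete Math.} 10 (2015), 22--98.
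\bibitem{Trak} B.~A. Trakhtenbrot. The impossibility of an algorithm for the decision problem for finite domains. \emph{Dokl. Akad. Nauk SSSR} 70 (1950), 569--572.
\bibitem{Zou} T.~Zou. Pseudofinite difference fields and counting dimensions. arXiv:1806.10026.
\end{thebibliography}

\end{document}
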